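# Three sets and a bit: a short proof that robust LDL has exponential-size Büchi automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neider, Weinert and Zimmermann proved that every formula of robust Linear Dynamic Logic (rLDL) of size $n$ translates into a nondeterministic Büchi automaton with $2^{O(n)}$ states. We give a short proof that writes this automaton down directly. A state consists of three sets and one bit, and a single transition rule serves all operators of the logic. The proof uses no alternating automata, no complementation construction and no König's lemma. Its only external ingredient is the textbook conversion of a regular expression into a finite automaton.

## 1. Introduction

Robust LDL combines the regular-expression modalities of Linear Dynamic Logic [11] with the five-valued semantics of robust LTL [10]. Its main theorem is the exponential compilation property. The notation is recalled in Section 2.

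**Theorem** (Neider, Weinert and Zimmermann [9, Theorem 3]). *For every rLDL formula $\varphi$ of size $n$ and every truth value $\beta$, there is a nondeterministic Büchi automaton with $2^{O(n)}$ states that recognizes $\{w : V(w,\varphi)\succeq\beta\}$.*

**The known proof.** The simplest proof we know of is the one in [9]. The conference version [8] follows the same route with alternating parity automata.

The proof in [9] builds a weak alternating automaton by induction on the formula. It uses the Boolean closure of such automata, a construction for diamonds, and a dual construction for boxes. For the correctness of these two constructions it refers to Faymonville and Zimmermann [2]. The robust box needs further automata, which detect infinitely many matches, infinitely many satisfying matches and infinitely many violating matches. Their correctness rests on König's lemma, with details left to the reader. Finally, alternation is removed by the theorem of Miyano and Hayashi [7].

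**What is new.** We prove the same theorem, with arbitrarily nested tests, negations and implications, from two observations.

1. All of rLDL reduces to one two-valued modality, "this guard has infinitely many matches" (Lemma 1).
2. One rule certifies both the truth and the falsity of this modality (Lemma 2). If time is cut into sufficiently long blocks, each match set meets either *every* late block or *no* late block. An automaton can check this by tracking only the current block and the next one.

Since truth and falsity are treated together, nothing has to be dualized. The transition relation is explicit and can be checked in polynomial time. The automaton is complemented by complementing its set of initial states.

We use only the following result without proof.

**Fact** ([3, 6]). *A regular expression with $\ell$ occurrences of letters has an equivalent nondeterministic finite automaton (NFA) with $\ell+1$ states, one initial state and no $\varepsilon$-transitions. It can be computed in polynomial time.*

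**Borrowed ideas.** Translating a robust formula bit by bit is due to Tabuada and Neider [10]. Our modality is the classical limit operator on regular languages, extended by tests. Guessing truth values and then verifying them is the tableau method of Vardi and Wolper [12]. For weak alternating automata, such guesses have been verified with two breakpoint constructions [1] and with total preorders [5]. Cutting a word into blocks to check eventualities appears in [7] and in the alternating-colour technique [4]. We use none of the results of these papers.

## 2. The logic

We restate the definitions of [9], omitting the dots on the robust operators. Fix a finite nonempty set $P$ of propositions. A *trace* is a word $w=w(0)w(1)\cdots\in(2^P)^\omega$, and $w^j$ is its suffix from position $j$. Formulas and *guards* are given by

$$
\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid\langle r\rangle\varphi\mid[r]\varphi,
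\qquad
r::=\pi\mid\varphi?\mid r+r\mid r;r\mid r^*,
$$

where $p\in P$ and $\pi$ is a propositional formula. The *atoms* of a guard are its *steps* $\pi$ and its *tests* $\varphi?$. We write $\mathtt{tt}$ for a step that every letter satisfies.

The *size* of a formula is the number of its distinct subformulas, including those in tests, plus the number of operators in its guards. We need to count the guard of each distinct modal subformula only once. The measure in [9] counts every occurrence, so it is at least as large.

**Matches.** Read a guard $r$ as an ordinary regular expression over its atoms. A word of atoms is *executed* on $w$ from left to right. At position $j$:

- a step $\pi$ requires $w(j)\models\pi$ and moves to $j+1$;
- a test $\psi?$ requires that $\psi$ hold on $w^j$ and stays at $j$.

The *match set* $R(w,r)$ consists of all $k$ such that some word of $r$ can be executed from position $0$ to position $k$. This is the usual inductive definition, unfolded.

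**Truth values.** The five values are $0000\prec0001\prec0011\prec0111\prec1111$. This order agrees with the bitwise order. Write $V_i$ for the $i$-th bit of $V$. Write $R_i(w,r)$ for the match set obtained when a test is taken to hold if its $i$-th bit is $1$. The value $V(w,\varphi)$ is defined as follows.

- $V(w,p)$ is $1111$ if $p\in w(0)$, and $0000$ otherwise.
- $V(w,\neg\psi)$ is $0000$ if $V(w,\psi)=1111$, and $1111$ otherwise.
- Conjunction is minimum and disjunction is maximum.
- $V(w,\psi\to\chi)$ is $1111$ if $V(w,\psi)\preceq V(w,\chi)$, and $V(w,\chi)$ otherwise.

For $\langle r\rangle\psi$ and $[r]\psi$, split $R_i=R_i(w,r)$ into the good and the bad matches,

$$
G_i=\{k\in R_i: V_i(w^k,\psi)=1\},\qquad B_i=R_i\setminus G_i .
$$

Then $V_i(w,\langle r\rangle\psi)=1$ iff $G_i\neq\emptyset$. Also, $V_i(w,[r]\psi)=1$ iff at least one of the conditions $C_1,\dots,C_i$ in the following table holds.

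| Condition $C_i$ | if $R_i$ is infinite | if $R_i$ is finite and nonempty | if $R_i$ is empty |
|---|---|---|---|
| $C_1$ | $B_1=\emptyset$ | $B_1=\emptyset$ | true |
| $C_2$ | $B_2$ is finite | $B_2=\emptyset$ | true |
| $C_3$ | $G_3$ is infinite | $G_3\ne\emptyset$ | true |
| $C_4$ | $G_4\ne\emptyset$ | $G_4\ne\emptyset$ | true |

By induction, $V(w,\varphi)$ is always one of the five values. The only case that is not immediate is the diamond, where the induction hypothesis gives $G_1\subseteq G_2\subseteq G_3\subseteq G_4$.

A *Büchi automaton* accepts $w$ if it has a path labelled $w$ that starts in an initial state and visits accepting states infinitely often. We allow several initial states. Insisting on a single one costs one extra state.

## 3. One modality suffices

*Core formulas* are two-valued. They are built from propositions by the classical connectives $\neg,\wedge,\vee$ and one modality $\infty s$, where $s$ is a guard whose tests are core formulas:

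$$
w\models\infty s\quad\text{iff}\quad R(w,s)\text{ is infinite.}
$$

The abbreviation $\exists s:=\infty(s;\mathtt{tt}^*)$ says that $R(w,s)$ is nonempty.

The *weight* of a core formula is the sum, over its distinct subformulas $\infty s$, of one plus the number of atom occurrences in $s$. The sum includes subformulas inside tests, but within $s$ each test counts as a single atom. Boolean connectives contribute nothing.

**Lemma 1.** *For every rLDL formula $\varphi$ of size $n$ and every $\beta$, there is a core formula $\infty s_0$ of weight $O(n)$ such that, for all $w$, we have $w\models\infty s_0$ iff $V(w,\varphi)\succeq\beta$.*

*Proof.* For each subformula $\psi$ and each $i\in\{1,2,3,4\}$, we define by induction a core formula $\psi_i$ that holds on $w$ iff $V_i(w,\psi)=1$. Put $p_i=p$, translate $\wedge$ and $\vee$ bitwise, and put

$$
(\neg\psi)_i=\neg\psi_1,\qquad
(\psi\to\chi)_i=\chi_i\vee\bigwedge_{l=1}^4(\neg\psi_l\vee\chi_l).
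$$

For $\langle r\rangle\psi$ and $[r]\psi$, let $r_i$ be $r$ with each test $\theta?$ replaced by $\theta_i?$. The guards $g_i=r_i;\psi_i?$ and $b_i=r_i;(\neg\psi_i)?$ have match sets $G_i$ and $B_i$. Put

$$
(\langle r\rangle\psi)_i=\exists g_i,\qquad([r]\psi)_i=\gamma_1\vee\dots\vee\gamma_i,
$$

where

$$
\begin{aligned}
\gamma_1&=\neg\exists b_1,\\
\gamma_2&=\neg\exists b_2\vee(\infty g_2\wedge\neg\infty b_2),\\
\gamma_3&=\neg\exists b_3\vee\infty g_3\vee(\exists g_3\wedge\neg\infty b_3),\\
\gamma_4&=\neg\exists b_4\vee\exists g_4 .
\end{aligned}
$$

The formula $\gamma_i$ reduces to $C_i$ in each column of the table:

- If $R_i$ is infinite, then finiteness of $B_i$ implies that $G_i$ is infinite.
- If $R_i$ is finite and nonempty, then $\infty g_i$ and $\infty b_i$ are false, and $B_i=\emptyset$ implies $G_i\ne\emptyset$.
- If $R_i$ is empty, then $\neg\exists b_i$ holds.

For $\beta=0^{i-1}1^{5-i}$ with $1\le i\le4$, take $s_0=\varphi_i?;\mathtt{tt}^*$. For $\beta=0000$, take $s_0=\mathtt{tt}^*$.

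It remains to bound the weight. Consider a modal subformula of $\varphi$ whose guard has $\ell$ operators, and hence at most $\ell+1$ atoms. It introduces at most sixteen $\infty$-formulas, namely $\infty g_i,\infty b_i,\exists g_i,\exists b_i$ for $i\le 4$. Each adds at most $\ell+4\le4(\ell+1)$ to the weight. The numbers $\ell+1$ sum to at most $n$, so the total weight, including $s_0$, is at most $64n+3$. ∎

## 4. Certifying "infinitely many"

This section involves no logic. Let $Q$ be a finite set. For $E\subseteq Q\times Q$ and $S\subseteq Q$, let

$$
ES=\{q:(q,q')\in E\text{ for some }q'\in S\}.
$$

Suppose we are given edge relations $E_j\subseteq Q\times Q$ and target sets $T_j\subseteq Q$ for all $j\ge0$. Say that $(q,j)$ *hits* a position $k\ge j$ if

$$
q\in E_jE_{j+1}\cdots E_{k-1}T_k .
$$

For $k=j$ this means $q\in T_j$. We want to certify the sets

$$
W_j=\{q:(q,j)\text{ hits infinitely many positions}\}.
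$$

A *configuration* is a tuple $(X,Y,Z,c)$ with $X,Y,Z\subseteq Q$ and $c\in\{0,1\}$. The bit $c$ marks the start of a block. The set $X$ will record which elements hit the current block, and $Y$ which hit the next block. The set $Z$ is the guess for $W_j$.

**The rule.** Write $(X,Y,Z,c)\xrightarrow{E,T}(X',Y',Z',c')$ if

$$
Z=EZ'\quad\text{and}\quad
\begin{cases}
X=T\cup EX',\quad Y=EY' & \text{if }c'=0,\\[2pt]
X=T,\quad Y=EX',\quad Y'=Z' & \text{if }c'=1.
\end{cases}
$$

A *certificate* is a sequence of configurations $\kappa_j=(X_j,Y_j,Z_j,c_j)$ such that $\kappa_j\xrightarrow{E_j,T_j}\kappa_{j+1}$ for all $j$, and $c_j=1$ for infinitely many $j$.

**Lemma 2.** *A sequence $(Z_j)_{j\ge0}$ extends to a certificate iff $Z_j=W_j$ for all $j$.*

*Proof.* Consider any choice of bits $c_j$ with infinitely many ones. Let $t_0=0$, and let $t_1<t_2<\cdots$ be the positive $j$ with $c_j=1$. Call the interval $[t_h,t_{h+1})$ *block $h$*. Let $H_j^h$ be the set of $q$ such that $(q,j)$ hits some position in block $h$. By the definition of hitting,

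$$
H_j^h=
\begin{cases}
E_jH_{j+1}^h & \text{if } j<t_h,\\
T_j\cup E_jH_{j+1}^h & \text{if } t_h\le j<t_{h+1}-1,\\
T_j & \text{if } j=t_{h+1}-1 .
\end{cases}
\tag{1}
$$

Apply backward induction within each block, first for $X$ and then for $Y$. It shows that the rule's equations for $X$ and $Y$ have exactly one solution, namely $X_j=H_j^h$ and $Y_j=H_j^{h+1}$ for $j$ in block $h$. The remaining requirements of the rule, $Z=EZ'$ and $Y'=Z'$, therefore say

$$
Z_j=E_jZ_{j+1}\ \ (j\ge0),\qquad Z_{t_h}=H_{t_h}^{h+1}\ \ (h\ge1).
\tag{2}
$$

So we must show that (2) holds for some choice of blocks iff $Z_j=W_j$ for all $j$.

*Suppose (2) holds.* Fix $h\ge1$. The sequences $(Z_j)$ and $(H_j^{h+1})$ agree at $j=t_h$. By (1) and (2), they obey the same backward recurrence below $t_h$. Hence

$$
Z_j=H_j^{h+1}\qquad\text{whenever }h\ge1\text{ and }t_h\ge j .
$$

Thus $(q,j)$ hits every sufficiently late block if $q\in Z_j$, and no sufficiently late block if $q\notin Z_j$. Since blocks are finite, $Z_j=W_j$.

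*Suppose $Z_j=W_j$ for all $j$.* A pair $(q,j)$ hits $k>j$ iff one of the finitely many pairs $(q',j+1)$ with $(q,q')\in E_j$ does. By the pigeonhole principle, $W_j=E_jW_{j+1}$.

Now choose the blocks one after another. Given $t_h$, take $t_{h+1}>t_h$ so large that each of the finitely many pairs $(q,j)$ with $j\le t_h$ satisfies the following:

- if it hits only finitely many positions, they all lie below $t_{h+1}$;
- if it hits infinitely many positions, one of them lies in $[t_h,t_{h+1})$.

If $q\notin W_{t_h}$, then $(q,t_h)$ misses block $h+1$, by the choice of $t_{h+1}$. If $q\in W_{t_h}$, then $(q,t_h)$ hits block $h+1$, by the choice of $t_{h+2}$. So (2) holds. ∎

## 5. The automaton

Take $\infty s_0$ from Lemma 1, and let $m=O(n)$ be its weight. For each of its subformulas $\infty s$, the Fact gives an NFA $N_s$ for $s$ whose letters are the atoms of $s$. Let $Q_s$ be its set of states and $\iota_s$ its initial state. Let $Q$ be the disjoint union of the sets $Q_s$, so that $|Q|=m$.

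A letter $a\in2^P$ and a set $Z\subseteq Q$ assign a truth value to every subformula of $\infty s_0$: the proposition $p$ is true iff $p\in a$, the formula $\infty s$ is true iff $\iota_s\in Z$, and connectives are evaluated as usual. A *test path* for $(a,Z)$ is a possibly empty path in one of the NFAs all of whose labels are tests that are true under this assignment. Define:

- $T(a,Z)$ is the set of states from which a test path leads to a final state.
- $E(a,Z)$ is the set of pairs $(q,q')$ such that $q'$ is reached from $q$ by a test path followed by one transition labelled with a step that $a$ satisfies.

**The Büchi automaton $\mathcal A$** has the $2\cdot8^m$ configurations as its states. A state $\kappa=(X,Y,Z,c)$

- is initial iff $\iota_{s_0}\in Z$;
- is accepting iff $c=1$;
- has an $a$-transition to $\kappa'$ iff $\kappa\xrightarrow{E(a,Z),\,T(a,Z)}\kappa'$.

To prove correctness, fix a trace $w$. Any sequence $(Z_j)$ of subsets of $Q$ determines $E_j=E(w(j),Z_j)$ and $T_j=T(w(j),Z_j)$. These in turn determine sets $W_j$ as in Section 4. Call $(Z_j)$ *consistent* if $Z_j=W_j$ for all $j$.

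**Lemma 3.** *There is exactly one consistent sequence. For every subformula $\infty s$ and every $j$, it satisfies $\iota_s\in Z_j$ iff $w^j\models\infty s$.*

*Proof.* Order the subformulas $\infty s$ so that each comes after those nested in it. No edge of $E_j$ joins two different NFAs. The restrictions of $E_j$ and $T_j$ to $Q_s$ depend only on $w(j)$ and on the sets $Z_j\cap Q_{s'}$ for earlier $s'$. So the conditions

$$
Z_j\cap Q_s=W_j\cap Q_s\qquad(j\ge0)
$$

define the $Q_s$-part of the sequence in terms of the earlier parts. This proves existence and uniqueness.

We prove the second claim by induction in the same order. By the induction hypothesis, for every $j$, a test of $s$ is true under $(w(j),Z_j)$ iff it holds on $w^j$. Every word of atoms consists of groups of the form "zero or more tests, then one step", followed by zero or more tests. Therefore $\iota_s\in E_j\cdots E_{k-1}T_k$ says exactly that $N_s$ accepts a word that can be executed on $w$ from $j$ to $k$. In other words, $(\iota_s,j)$ hits $k$ iff $k-j\in R(w^j,s)$. Hence $\iota_s$ belongs to $W_j=Z_j$ iff $R(w^j,s)$ is infinite. ∎

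**Proof of the Theorem.** Consider the paths of $\mathcal A$ labelled $w$ that start in any state and visit accepting states infinitely often. Given a sequence $(Z_j)$, apply Lemma 2 to the $E_j$ and $T_j$ that it determines. This shows that $(Z_j)$ is the $Z$-component of such a path iff it is consistent.

By Lemma 3, such a path therefore exists, and on every such path $\iota_{s_0}\in Z_0$ iff $w\models\infty s_0$. So $\mathcal A$ accepts $w$ iff $w\models\infty s_0$. By Lemma 1, this holds iff $V(w,\varphi)\succeq\beta$. Finally, $\mathcal A$ has $2\cdot8^m=2^{O(n)}$ states. ∎

## 6. Consequences

**Complementation.** The last proof also shows that making the states with $\iota_{s_0}\notin Z$ initial gives an automaton for $\{w:V(w,\varphi)\prec\beta\}$.

**Effectiveness.** With shared subformulas, $\infty s_0$ and the NFAs can be computed from $\varphi$ in polynomial time. A state of $\mathcal A$ has $3m+1$ bits. Checking a transition requires only Boolean evaluation and reachability in the NFAs, so it takes polynomial time.

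**Model checking and synthesis.** The upper bounds of [9] for rLDL follow in the standard way. A finite system has a trace of value below $\beta$ iff its product with the complement automaton has a reachable accepting cycle. Such a cycle can be guessed one state at a time, so model checking is in PSPACE. For games, one determinizes $\mathcal A$ and solves the resulting parity game exactly as in [9], which gives the 2EXPTIME bound. Neither application needs the intermediate alternating automaton of [9], which our proof does not construct.

## References

1. D. Bustan, S. Rubin, M. Y. Vardi. Verifying ω-regular properties of Markov chains. *CAV 2004*.
2. P. Faymonville, M. Zimmermann. Parametric Linear Dynamic Logic. *Information and Computation* 253 (2017). arXiv:1504.03880.
3. V. M. Glushkov. The abstract theory of automata. *Russian Mathematical Surveys* 16 (1961).
4. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods in System Design* 34 (2009).
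5. Y. Li, S. Schewe, M. Y. Vardi. Singly exponential translation of alternating weak Büchi automata to unambiguous Büchi automata. arXiv:2305.09966 (2023).
6. R. McNaughton, H. Yamada. Regular expressions and state graphs for automata. *IRE Transactions on Electronic Computers* 9 (1960).
7. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoretical Computer Science* 32 (1984), 321–330.
8. D. Neider, A. Weinert, M. Zimmermann. Robust, expressive, and quantitative linear temporal logics: pick any two for free. *GandALF 2019*, EPTCS 305, 1–16. arXiv:1909.08538.
9. D. Neider, A. Weinert, M. Zimmermann. Robust, expressive, and quantitative linear temporal logics: pick any two for free. *Information and Computation* 285 (2022), 104810. Full version: arXiv:1808.09028, whose numbering we follow.
10. P. Tabuada, D. Neider. Robust linear temporal logic. *CSL 2016*. arXiv:1510.08970.
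11. M. Y. Vardi. The rise and fall of LTL. *GandALF 2011*.
12. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115 (1994), 1–37.
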